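\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\begin{document}

\title[A simple proof of Kang's theorem]{A simple proof of Kang's theorem on\\ the universal mock theta function $g_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F37, 11F50, 33D15, 39A13}
\keywords{universal mock theta functions, mock Jacobi forms, mock modular forms, $q$-difference equations}

\begin{abstract}
Kang proved that the universal mock theta function $g_2$ is the sum of a theta quotient and a mock Jacobi form, and that it gives mock modular forms of weight $1/2$ at torsion points. We obtain the decomposition directly from the defining series, by one telescoping sum and a count of poles. The modularity and the shadow then follow from one Poisson summation. No transformation of basic hypergeometric series, no Mordell integral, and no transformation law of Zwegers' function $\mu$ is assumed.
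\end{abstract}
\maketitle

\section{Introduction and summary of results}

A mock Jacobi form produces mock modular forms at torsion points, just as a Jacobi form produces modular forms. To describe the basic example, let $e(z)=e^{2\pi iz}$, $\tau=x+iy$ with $y>0$, and $q^\lambda=e(\lambda\tau)$. Write $(a)_n=(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$ for $0\le n\le\infty$, and put $\eta(\tau)=q^{1/24}(q)_\infty$ and
\begin{equation}\label{theta}
\vartheta(z;\tau):=q^{1/8}e(-z/2)\,(q)_\infty\,(e(z))_\infty\,(qe(-z))_\infty .
\end{equation}
The mock Jacobi form of Zwegers \cite{Zw} is
\[
\mu(u,v;\tau):=\frac{e(u/2)}{\vartheta(v;\tau)}\sum_{n\in\Z}\frac{(-1)^ne(nv)q^{n(n+1)/2}}{1-e(u)q^n}.
\]

A \textit{harmonic weak Maass form} of weight $1/2$ is a smooth function $H(\tau)$ that transforms like $\theta(\tau)=\sum_{n\in\Z}q^{n^2}$ under a congruence subgroup, grows at most exponentially at the cusps, and is annihilated by the Laplacian $-4y^{3/2}\partial_\tau\,y^{1/2}\partial_{\bar\tau}$. The last condition says that $y^{1/2}\,\overline{\partial_{\bar\tau}H}$ is holomorphic. Up to a constant factor, this function is the \textit{shadow}. Such an $H$ is the sum of a holomorphic function, called a \textit{mock modular form}, and a \textit{correction term} built from the shadow; see \cite{Za} and \cite[Section 2]{Ka}.

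This note concerns the universal mock theta function of Gordon and McIntosh \cite{GM},
\[
g_2(w;q):=\sum_{n=0}^\infty\frac{(-q)_n\,q^{n(n+1)/2}}{(w)_{n+1}(q/w)_{n+1}}.
\]
Let $E(t):=2\int_0^te^{-\pi u^2}du$, and for real $r$ and $s$ define
\begin{align*}
R_{r,s}(\tau)&:=\frac12\sum_{k\in\Z}\Big\{E\big(2(k-r)\sqrt y\big)-\sgn\big(k-\tfrac12\big)\Big\}(-1)^ke(2ks)\,q^{-(k-r)^2},\\
\Theta_{r,s}(\tau)&:=\sum_{k\in\Z}(-1)^k(k-r)\,e(-2ks)\,q^{(k-r)^2}.
\end{align*}
For rational $r$ and $s$, the second is a unary theta series of weight $3/2$. We prove Kang's theorem \cite[Theorem 1.1]{Ka}, with the power of $q$, the correction term and the shadow made explicit at every torsion point.

\begin{thm}\label{main}
Let $w=e(\alpha)$.

\textup{(i)} As meromorphic functions of $\alpha\in\mathbb C$,
\begin{equation}\label{kang}
wg_2(w;q)=\frac{\eta^4(2\tau)}{\eta^2(\tau)\vartheta(2\alpha;2\tau)}+wq^{-1/4}\mu(2\alpha,\tau;2\tau).
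\end{equation}
Both sides are holomorphic outside $\Z\tau+\Z$.

\textup{(ii)} If $\alpha=r\tau+s$ with $(r,s)\in\mathbb Q^2\setminus\Z^2$, then $q^{-r^2}wg_2(w;q)$ is a mock modular form of weight $1/2$ with correction term $R_{r,s}$. That is,
\[
H_{r,s}(\tau):=q^{-r^2}wg_2(w;q)+R_{r,s}(\tau)
\]
is a harmonic weak Maass form of weight $1/2$. Its shadow is proportional to $\Theta_{r,s}$. The case $r=0$ is $\zeta g_2(\zeta;q)$ for a root of unity $\zeta\ne1$, with shadow proportional to $\sum_{n\in\Z}(-1)^nn\zeta^{-2n}q^{n^2}$.
\end{thm}

Two conventions need comment. The series and the product given for $\vartheta$ in \cite{Ka} differ in sign, and \eqref{kang} holds for the product \eqref{theta}. Also, $R_{r,s}$ is, up to this sign convention, the correction term used in \cite{Ka}. It consists of the period integral of the shadow and finitely many powers of $q$, which we separate at the end of Section~3.

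Kang's proof applies the Watson--Whipple transformation twice, to expand both $g_2$ and $1/\vartheta$ as generalized Lambert series. It then appeals to Zwegers' completion of $\mu$, which rests on the theory of the Mordell integral. Tsuchimi \cite{Ts} has given another proof of \eqref{kang} by $q$-difference equations, but it starts from the Lambert series for $g_2$, so it does not remove the hypergeometric step.

Our observation is that this step is unnecessary. The defining series satisfies a first order $q$-difference equation by telescoping, and this equation has only one solution whose poles are simple and lie in $q^{\Z}$. In particular, we never compute a residue of $g_2$, which would require a $q$-hypergeometric summation. For part (ii), we write $H_{r,s}$ as a lattice sum divided by a theta function. The modularity of the lattice sum is a change of summation variables. Apart from textbook analysis, we quote only the product formula and the modularity of $\sum(-1)^nq^{n^2}$.

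The tools themselves are not new. The difference equation is known; see \cite{GM} and, for the Lambert series, \cite[Theorem 3]{Ts}. The count of poles is that of Atkin and Swinnerton-Dyer \cite[Lemma 2]{AS}, which has often been applied to theta functions and Appell--Lerch sums \cite{Hi,HM}. Gaussian lattice sums appear in Polishchuk's work on the Kronecker function \cite{Po}, and the idea of writing a completed Appell--Lerch sum in this form is due to Eguchi and Sugawara \cite{ES}. Once the Lambert series is known, Proposition \ref{lattice} below is in substance a special case of their formula. We prove it in full.

Section 2 contains the facts we need on theta functions and lattice sums. Theorem \ref{main} is proved in Section 3, where part (i) uses only \eqref{J} and \eqref{shift} from Section 2. In Section 4 we note that the same argument decomposes $g_3$.

\section{Properties of theta functions and lattice sums}

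By Gauss's case of the Jacobi triple product identity,
\begin{equation}\label{J}
J:=\sum_{n\in\Z}(-1)^nq^{n^2}=\frac{\eta^2(\tau)}{\eta(2\tau)}=q^{1/4}\vartheta(\tau;2\tau).
\end{equation}
Thus $J$ has no zeros. It is classical that $J=2\theta(4\tau)-\theta(\tau)$ is a modular form that transforms like $\theta$ under $\Gamma(16)$, and that $J^2$ has weight $1$ and trivial character on this group. For $j\in\Z$ we have
\begin{equation}\label{shift}
\sum_{n\in\Z}(-1)^nq^{n^2+jn}=\begin{cases}0,&j\text{ odd},\\ (-1)^kq^{-k^2}J,&j=2k,\end{cases}
\end{equation}
by the substitutions $n\mapsto-j-n$ and $n\mapsto n-k$, respectively.

Our lattice sums are formed from the kernel
\[
K(z):=\frac{i}{2\pi}\,\frac{e^{-\pi|z|^2/y}}{z}.
\]

\begin{lem}\label{modular}
Let $N$ be a positive integer, let $\phi:N^{-1}\Z^2\to\mathbb C$ be periodic modulo $N\Z^2$, and set
\[
S_\phi(\tau):=\sum_{(u,v)\ne(0,0)}\phi(u,v)K(u\tau+v).
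\]
If $\gamma\in SL_2(\Z)$ has lower row $(c,d)$, then $(c\tau+d)^{-1}S_\phi(\gamma\tau)$ is $O(\sqrt y)$ for $y\ge1$, and it equals $S_\phi(\tau)$ when $\gamma\in\Gamma(N^2)$.
\end{lem}

\begin{proof}
Put $(u',v')=(u,v)\gamma$ and $\phi'(u',v')=\phi(u,v)$. Since
\[
u\,\gamma\tau+v=\frac{u'\tau+v'}{c\tau+d}\qquad\text{and}\qquad \operatorname{Im}\gamma\tau=\frac{y}{|c\tau+d|^2},
\]
we have $S_\phi(\gamma\tau)=(c\tau+d)S_{\phi'}(\tau)$. If $\gamma\in\Gamma(N^2)$, then $\phi'=\phi$. For $y\ge1$, every denominator in $S_{\phi'}$ has absolute value at least $1/N$, so
\[
S_{\phi'}(\tau)\ll\sum_ue^{-\pi u^2y}\sum_ve^{-\pi(ux+v)^2/y}\ll\sqrt y.\qedhere
\]
\end{proof}

\begin{lem}\label{fourier}
For real $a\ne0$ and real $\xi$,
\[
\int_{\mathbb R+iay}K(z)e(-\xi z)\,dz=\frac12\Big\{\sgn a+E\big((\xi-a)\sqrt y\big)\Big\}.
\]
\end{lem}

\begin{proof}
The derivative of the left side with respect to $\xi$ is
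\[
e^{2\pi a\xi y-\pi a^2y}\int_{\mathbb R}e^{-\pi t^2/y}e(-\xi t)\,dt=\sqrt y\,e^{-\pi y(\xi-a)^2},
\]
which is also the derivative of the right side. The left side is $O(e^{2\pi a\xi y})$, so both sides tend to $0$ as $a\xi\to-\infty$.
\end{proof}

\section{The function $g_2$ in terms of a mock Jacobi form}

Fix $\tau$. Call a meromorphic function $F$ on $\mathbb C\setminus\{0\}$ \textit{admissible} if its poles are simple and lie in $q^{\Z}$, and
\begin{equation}\label{qde}
F(qw)=-qw^2\big(F(w)+1\big).
\end{equation}

\begin{lem}\label{unique}
There is at most one admissible function.
\end{lem}

\begin{proof}
The difference $D$ of two admissible functions satisfies $D(qw)=-qw^2D(w)$. Suppose that $D\not\equiv0$, and choose a circle $|w|=\rho$ free of its zeros and poles. The winding number of $D$ along $|w|=|q|\rho$ exceeds that along $|w|=\rho$ by $2$. By the argument principle, $D$ has at least two poles, counted with multiplicity, between these circles. But its poles are simple, and this annulus contains at most one point of $q^{\Z}$.
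\end{proof}

\begin{lem}\label{telescope}
The function $G(w):=wg_2(w;q)$ is admissible.
\end{lem}

\begin{proof}
After multiplication by $(w)_\infty(q/w)_\infty$, whose zeros are simple and lie in $q^{\Z}$, the series for $G$ has holomorphic terms and converges locally uniformly. This gives the condition on the poles. Now put
\[
t_n:=\frac{(-q)_n\,q^{n(n+1)/2}}{(qw)_n(q/w)_n}.
\]
With $Q=q^{n+1}$, the $n$th term of $G(w)+G(1/w)$ is
\[
\frac{t_n}{1-w}\left(\frac{w}{1-Q/w}-\frac1{1-Qw}\right)
=t_n\left(\frac{Q(1+Q)}{(1-Qw)(1-Q/w)}-1\right)=t_{n+1}-t_n.
\]
As $t_0=1$ and $t_n\to0$, we get $G(w)+G(1/w)=-1$. The definition of $g_2$ shows that $g_2(qw;q)=g_2(1/w;q)$. Hence $G(qw)=qw^2G(1/w)$, and \eqref{qde} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(i)}]
Write $X=wq^n$, and for $\ell=1,2$ put
\[
L_\ell(w):=\frac1J\sum_{n\in\Z}(-1)^nq^{n^2}\frac{X^\ell}{1-X^\ell},\qquad
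T(w):=\frac1J\cdot\frac{w\,(q^2;q^2)_\infty^2}{(w^2;q^2)_\infty(q^2/w^2;q^2)_\infty}.
\]
By \eqref{theta} and \eqref{J}, the two terms on the right of \eqref{kang} are $T(w)$ and $L_2(w)$. Replacing $n$ by $n-1$ gives
\[
L_\ell(qw)=-\frac{qw^2}{J}\sum_{n\in\Z}(-1)^nq^{n^2}\frac{X^{\ell-2}}{1-X^\ell}.
\]
The last fraction exceeds $X^\ell/(1-X^\ell)$ by $1$ if $\ell=2$, and by $1+X^{-1}$ if $\ell=1$. The term $X^{-1}$ contributes nothing, by \eqref{shift}. So $L_1$ and $L_2$ satisfy \eqref{qde}. Since
\[
\frac{T(qw)}{T(w)}=q\,\frac{1-w^2}{1-w^{-2}}=-qw^2,
\]
the sum $T+L_2$ satisfies \eqref{qde} as well.

The poles of $T$ and $L_2$ are simple and lie in $\pm q^{\Z}$. As $w\to-1$,
\[
(1-w^2)T(w)\to-1/J\qquad\text{and}\qquad(1-w^2)L_2(w)\to1/J.
\]
Thus $T+L_2$ is regular at $-1$, and by \eqref{qde} at every point of $-q^{\Z}$. It is therefore admissible. So is $L_1$, whose poles are visibly simple and in $q^{\Z}$. Lemmas \ref{unique} and \ref{telescope} now give
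\begin{equation}\label{three}
G=T+L_2=L_1,
\end{equation}
and the first equality is \eqref{kang}.
\end{proof}

The equality $G=L_1$ is the Lambert series expansion of $g_2$, obtained here as a by-product. It leads to the lattice sum.

\begin{prop}\label{lattice}
Let $(r,s)\in\mathbb R^2\setminus\Z^2$ and $w=e(r\tau+s)$. Then
\begin{equation}\label{sum}
\sum_{m,n\in\Z}(-1)^me(nr-ms+rs)\,K\big((m+r)\tau+n+s\big)=J\cdot\big(q^{-r^2}G(w)+R_{r,s}(\tau)\big).
\end{equation}
\end{prop}

\begin{proof}
Both sides are continuous in $(r,s)$, so we may assume that $r\notin\Z$. Fix $m$ and put $a=m+r\neq0$. Poisson summation for the Schwartz function $t\mapsto e(tr)K(a\tau+s+t)$, together with Lemma \ref{fourier}, gives
\[
\sum_{n\in\Z}e(nr)K(a\tau+s+n)=\frac12\sum_{\xi\in\Z-r}\Big\{\sgn a+E\big((\xi-a)\sqrt y\big)\Big\}q^{a\xi}e(\xi s).
\]
Writing $\xi=m+j-r$, we find that the left side of \eqref{sum} is
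\[
\frac{q^{-r^2}}2\sum_{m\in\Z}\sum_{j\in\Z}\Big\{\sgn(m+r)+E\big((j-2r)\sqrt y\big)\Big\}(-1)^mq^{m^2}(wq^m)^j.
\]
Split the expression in braces as
\[
\Big\{\sgn(m+r)+\sgn\big(j-\tfrac12\big)\Big\}+\Big\{E\big((j-2r)\sqrt y\big)-\sgn\big(j-\tfrac12\big)\Big\}.
\]
We have $|wq^m|<1$ if $m+r>0$, and $|wq^m|>1$ if $m+r<0$. In either case the first part gives a geometric series in $j$ with sum $2wq^m/(1-wq^m)$. It therefore contributes $q^{-r^2}JL_1(w)$, which equals $q^{-r^2}JG(w)$ by \eqref{three}.

Since $|E(t)-\sgn t|\le e^{-\pi t^2}$, the terms of the second part are
\[
O\big(e^{-\pi y(\xi-a)^2}|q^{a\xi}|\big)=O\big(e^{-\pi y(a^2+\xi^2)}\big).
\]
We may thus sum over $m$ first. By \eqref{shift}, only the terms with $j=2k$ survive, and they add up to $JR_{r,s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(ii)}]
Choose a positive multiple $N$ of $4$ with $Nr,Ns\in\Z$. Put $\phi(m+r,n+s)=(-1)^me(nr-ms+rs)$ for $m,n\in\Z$, and let $\phi$ vanish on the rest of $N^{-1}\Z^2$. Then $\phi$ is periodic modulo $N\Z^2$, and \eqref{sum} reads
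\[
H_{r,s}=S_\phi/J .
\]
By Lemma \ref{modular}, $S_\phi/J^2$ is invariant under $\Gamma(N^2)$. Hence $H_{r,s}$ transforms under this group like $J$, that is, like $\theta$. The same lemma shows that $H_{r,s}$ grows at most exponentially at each cusp, because this is true of the reciprocal of the nonzero modular form $J$. Finally,
\[
\partial_{\bar\tau}\Big(E(2\nu\sqrt y)\,q^{-\nu^2}\Big)=\frac{i\nu}{\sqrt y}\,e^{-4\pi\nu^2y}q^{-\nu^2}=\frac{i\nu}{\sqrt y}\,\overline{q^{\nu^2}}
\]
for real $\nu$. Differentiating $R_{r,s}$ term by term, we obtain
\[
y^{1/2}\,\partial_{\bar\tau}H_{r,s}=\frac i2\,\overline{\Theta_{r,s}(\tau)}.
\]
So $H_{r,s}$ is annihilated by the Laplacian, and its shadow is proportional to $\Theta_{r,s}$.
\end{proof}

\textit{Remark.} With $\sgn0=0$, the substitution $z=-\tau+it$ in each term of the integral below gives
\[
R_{r,s}(\tau)=P_{r,s}(\tau)+\frac{i}{\sqrt2}\int_{-\bar\tau}^{i\infty}\frac{\overline{\Theta_{r,s}(-\bar z)}}{\sqrt{-i(z+\tau)}}\,dz,
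\]
where $P_{r,s}$ is the finite sum
\[
P_{r,s}(\tau):=\frac12\sum_{k\in\Z}\Big\{\sgn(k-r)-\sgn\big(k-\tfrac12\big)\Big\}(-1)^ke(2ks)q^{-(k-r)^2}.
\]
If one requires the correction term to be the period integral alone, then the mock modular form in Theorem \ref{main} is $q^{-r^2}wg_2(w;q)+P_{r,s}$. We have $P_{r,s}=0$ for $0<r<1$, and $P_{0,s}=1/2$. Under that convention the constant cannot be omitted, since $G(w)+G(1/w)=-1$ gives $\zeta g_2(\zeta;q)=-1/2$ at $\zeta=-1$.

\section{Concluding Remarks}

Since $T$ is odd and $L_2$ is even, \eqref{three} gives $w(g_2(w;q)+g_2(-w;q))=2T(w)$, which is the identity in \cite[Theorem 1.2]{Ka}.

The proof of part (i) also applies to
\[
g_3(w;q):=\sum_{n=0}^\infty\frac{q^{n(n+1)}}{(w)_{n+1}(q/w)_{n+1}}.
\]
If now $t_n=q^{n(n+1)}/((qw)_n(q/w)_n)$, the $n$th term of $g_3(qw;q)+w^3g_3(w;q)$ is $(w+w^2)(t_{n+1}-t_n)$. So $g_3$ solves $F(qw)=-w^3F(w)-w-w^2$. By the shift $n\mapsto n-1$ and Euler's pentagonal number theorem, so does
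\[
\frac1{(q)_\infty}\left(\frac{(q^3;q^3)_\infty^2}{(w^3;q^3)_\infty(q^3/w^3;q^3)_\infty}+\sum_{n\in\Z}(-1)^nq^{3n(n+1)/2}\,\frac{wq^n+w^2q^{2n}}{1-w^3q^{3n}}\right).
\]
At a primitive cube root of unity $\omega$ the poles cancel, because $1+\omega+\omega^2=0$. The proof of Lemma \ref{unique}, with $3$ in place of $2$, then shows that this function equals $g_3(w;q)$. Multiplied by $q^{-1/24}w^{3/2}$, this is the decomposition in \cite[Theorem 3.1]{Ka}.

\end{document}
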